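\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H^{2}}
\newcommand{\T}{\mathcal{T}(S)}
\newcommand{\curr}{\mathrm{Curr}(S)}
\newcommand{\ext}{\mathrm{Ext}_{X}}
\newcommand{\sqext}{\sqrt{\mathrm{Ext}_{X}}}
\newcommand{\area}{\mathrm{Area}}
\newcommand{\pr}{\mathrm{pr}}

\title{On the extremal metrics of geodesic currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every non-zero geodesic current on a closed hyperbolic Riemann surface $X$, and in particular every non-simple closed curve, has a unique extremal metric of area one.
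This metric lies in the Sobolev space $W^{1,2}$, with a bound depending only on $X$, and the exponent $2$ is optimal.
We also show that the extremal length of a current is at least $\pi/2$ times its self-intersection number, with equality for the Liouville current of every negatively curved metric conformal to $X$.
These results strengthen a theorem of Masai.
\end{abstract}
\maketitle

\section{Introduction}
Let $S$ be a closed orientable surface of genus at least two.
A point $X$ of the Teichm\"uller space $\T$ carries both a hyperbolic metric and a conformal structure, so a closed curve on $S$ has a hyperbolic length $\ell_X$ and an extremal length $\ext$.
The latter is a supremum over conformal metrics, and this paper is about the metrics which realize it.

We work in the space $\curr$ of geodesic currents.
It is a metrizable convex cone which contains the weighted multi-curves (simple or not) and the Liouville current $L_X$ of each $X\in\T$.
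We use the following facts about it.

\begin{thm}[Bonahon \cite{Bon86,Bon88}]\label{thm.Bonahon}
Let $X\in\T$.
\begin{enumerate}
\item Positive multiples of closed curves form a dense subset of $\curr$.
\item The geometric intersection number extends to a continuous symmetric bilinear function $i$ on $\curr\times\curr$.
\item We have $i(L_X,\cdot)=\ell_X$, and the set $\{\mu\mid \ell_X(\mu)\le 1\}$ is compact.
\item We have $i(L_X,L_X)=\frac{\pi}{2}\area(X)$.
\end{enumerate}
\end{thm}

Mart\'inez-Granado and Thurston \cite{GT} extended $\sqext$, and the length function $\ell_\rho$ of each conformal metric $\rho$, continuously to $\curr$.
Settling a conjecture of theirs, Masai \cite[Theorem 1.2]{Masai} proved that
\begin{equation}\label{eq.Masai}
\sqext(\mu)=\sup_\rho\frac{\ell_\rho(\mu)}{\sqrt{\area(\rho)}}\quad(\mu\in\curr),
\qquad
\ext(L_X)=\frac{\pi^2}{4}\area(X).
\end{equation}
A metric attaining this supremum is called \emph{extremal} for $\mu$.
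We improve both statements in \eqref{eq.Masai}.
A conformal metric will be recorded by its ratio $\rho$ to the hyperbolic line element, so that $\area(\rho)=\|\rho\|^2$, where $\|\cdot\|$ is the norm of $L^2(X)$.

\begin{thm}\label{thm.main}
Let $X\in\T$. For every non-zero $\mu\in\curr$ there is a conformal metric $\rho_\mu$ of area $1$ with the following properties.
\begin{enumerate}
\item It is extremal: $\ell_{\rho_\mu}(\mu)=\sqext(\mu)$.
\item Every conformal metric $\rho$ of area $1$ satisfies
\begin{equation}\label{eq.stable}
\ell_\rho(\mu)\le\Bigl(1-\tfrac12\|\rho-\rho_\mu\|^2\Bigr)\sqext(\mu).
\end{equation}
In particular, an extremal metric of area $1$ equals $\rho_\mu$ almost everywhere.
\item We have $\rho_\mu\in W^{1,2}(X)$ and $\|\nabla\rho_\mu\|\le C$, where $C$ depends only on $X$.
\item The map $\mu\mapsto\rho_\mu$ is continuous into $L^p(X)$ for every $p<\infty$.
\end{enumerate}
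\end{thm}

\begin{rmk}\label{rmk.history}
For a simple multi-curve, the extremal metric comes from a quadratic differential \cite{Jenkins}.
For a non-simple one, the classical theory provides a \emph{generalized} extremal metric, which is an $L^2$ limit of a maximizing sequence \cite[Theorem 12]{Rodin}.
Such a limit is only defined almost everywhere, whereas $\ell_\rho$ depends on the values of $\rho$ on null sets.
The existence of a genuine extremal metric for non-simple curves is recorded as unknown in \cite[Appendix A]{Masai}.
We deduce it from (3).

Statement (3) has no analogue for arbitrary curve families: by a theorem of Badger \cite{Badger}, every planar conformal metric of finite positive area is extremal for some family.
\end{rmk}

Our second theorem identifies the second formula in \eqref{eq.Masai} as an equality case of a general inequality, and extends it to variable curvature.

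\begin{thm}\label{thm.lower}
For every $X\in\T$ and $\mu\in\curr$, we have
\begin{equation}\label{eq.lower}
\ext(\mu)\ge\frac{\pi}{2}\,i(\mu,\mu).
\end{equation}
Equality holds for the Liouville current $L_g$ of every smooth negatively curved metric $g$ conformal to $X$.
The metric $g$ is extremal for $L_g$, and
\[
\ext(L_g)=\frac{\pi^2}{4}\area(g)=\min_{Y\in\T}\mathrm{Ext}_Y(L_g).
\]
\end{thm}

For comparison, Minsky's inequality $i(\alpha,\beta)^2\le\ext(\alpha)\ext(\beta)$, whose extension to currents is studied in \cite{Masai2}, corresponds to the constant $1$ in place of $\pi/2$.

\begin{coro}\label{coro.curve}
A primitive closed curve $\gamma$ with self-intersection number $k$ satisfies $\ext(\gamma)\ge\pi k$.
On every $X\in\T$, the constant $\pi$ is the best possible.
\end{coro}

Three applications are given in the appendix.
The first sharpens the diameter bound of \cite[Theorem 1.4]{Masai}, which was obtained for weighted multi-curves assuming that extremal metrics exist.
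The second shows that the exponent in Theorem \ref{thm.main} (3) is optimal.
The third, applied to the family of all non-contractible curves, gives existence and regularity in the unpunctured case of Zwiebach's minimal area problem \cite{Zwiebach,HZ}, in genus at least two.

\begin{thm}\label{thm.app}
Let $X\in\T$.
\begin{enumerate}
\item There is $C=C(X)$ such that, for all $\mu\neq0$ and all $x,y\in X$ at hyperbolic distance $r>0$, the $\rho_\mu$-distance from $x$ to $y$ is at most $Cr\sqrt{\log(2+1/r)}$.
\item There is a current $\mu$ such that $\rho_\mu$ does not agree almost everywhere with a continuous function on any non-empty open set $U$. In particular, $\rho_\mu\notin W^{1,p}(U)$ for all such $U$ and all $p>2$.
\item Let $\mathcal G$ be any non-empty family of non-trivial free homotopy classes. Among conformal metrics of area $1$, the quantity $\inf_{\gamma\in\mathcal G}\ell_\rho(\gamma)$ has a maximizer. It is unique almost everywhere, and it is $\rho_\mu$ for some current $\mu$.
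\end{enumerate}
\end{thm}

We do not determine whether $\rho_\mu$ is always bounded, whether it is continuous when $\mu$ is a multi-curve, or what all the equality cases of \eqref{eq.lower} are.

\section{Conformal metrics and averaging}\label{sec.metrics}
Fix $X\in\T$.
The area element $dA$, the line element $ds$, the distance $d_X$, gradients and norms all refer to the hyperbolic metric.
The letter $C$ denotes constants depending only on $X$.
Closed curves are always non-contractible.

\begin{defi}
A \emph{conformal metric} is a Borel function $\rho\ge0$ on $X$ with $0<\|\rho\|<\infty$.
We call it \emph{smooth} if it is $C^\infty$ and positive.
For a closed curve $\gamma$, let $\ell_\rho(\gamma)$ be the infimum of $\int_{\gamma'}\rho\,ds$ over the rectifiable curves $\gamma'$ freely homotopic to $\gamma$.
For a weighted multi-curve $c=\sum a_j\gamma_j$, put
\[
\ell_\rho(c):=\sum a_j\ell_\rho(\gamma_j),\qquad \ext(c):=\sup_\rho\frac{\ell_\rho(c)^2}{\|\rho\|^2}.
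\]
\end{defi}

We quote two results of Mart\'inez-Granado and Thurston.

\begin{prop}[{\cite[Sections 4.3 and 4.8]{GT}, see also \cite[Proposition 2.3]{Masai}}]
The function $\sqext$, and the function $\ell_\rho$ for each conformal metric $\rho$, extend continuously to $\curr$.
\end{prop}

By density, $\ell_\rho$ is linear on $\curr$, and inequalities between such functions need only be checked on weighted multi-curves.

\begin{thm}[{\cite[Theorem A and Corollary B]{GT2}}]\label{thm.dual}
For every Riemannian metric $\sigma$ on $S$ there is $\nu_\sigma\in\curr$ such that $\ell_\sigma=i(\nu_\sigma,\cdot)$.
\end{thm}

Theorem \ref{thm.dual} serves only to pass from curves to currents.
It takes the place of the uniform estimates on return trajectories in \cite[Section 3]{Masai}.

\subsection{Averaging over diffeomorphisms}
We regularize metrics in the manner of de Rham.
Fix smooth vector fields $\xi_1,\dots,\xi_N$ spanning every tangent space of $X$, and put
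\[
f_w(x):=\exp_x\Bigl(\sum w_j\xi_j(x)\Bigr),\qquad w\in\R^N.
\]
For $|w|$ small, $f_w$ is a diffeomorphism isotopic to the identity, the maps $f_w^{\pm1}$ are $e^{C|w|}$-Lipschitz, and $w\mapsto f_w(x)$ is a submersion for each $x$.
For small $\epsilon>0$, fix a probability measure $P_\epsilon$ with a smooth density supported in $\{|w|\le\epsilon\}$.
Define
\[
M_\epsilon\rho(x):=\int\rho(f_w(x))\,dP_\epsilon(w)=\int_Xk_\epsilon(x,y)\rho(y)\,dA(y),
\qquad \rho^\epsilon:=M_\epsilon\rho+\epsilon.
\]
The kernel $k_\epsilon$ exists and is smooth because $(x,w)\mapsto(x,f_w(x))$ is a submersion.
Thus $\rho^\epsilon$ is a smooth metric.

\begin{lem}\label{lem.avg}
Let $\rho$ be a conformal metric.
\begin{enumerate}
\item The operator $M_\epsilon$ has norm at most $e^{C\epsilon}$ on $L^2$. As $\epsilon\to0$, we have $\rho^\epsilon\to\rho$ in $L^2$, and also in $W^{1,2}$ if $\rho\in W^{1,2}$.
\item For fixed $\epsilon$, the operator $M_\epsilon$ is bounded from $L^2(X)$ to $C^0(X)$.
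\item For all $\mu\in\curr$, we have $\ell_\rho(\mu)\le e^{C\epsilon}\ell_{\rho^\epsilon}(\mu)$.
\end{enumerate}
\end{lem}
\begin{proof}
The operators $h\mapsto h\circ f_w$ have norm at most $e^{C|w|}$ on $L^2$ and are uniformly bounded on $W^{1,2}$.
As $w\to0$ they converge to the identity on smooth functions, and hence strongly on both spaces.
This gives (1), and (2) holds since $k_\epsilon$ is smooth.

If $\gamma$ is a rectifiable closed curve and $|w|\le\epsilon$, then $f_w\circ\gamma$ is homotopic to $\gamma$, so
\[
\ell_\rho(\gamma)\le\int_{f_w\circ\gamma}\rho\,ds\le e^{C\epsilon}\int_\gamma\rho\circ f_w\,ds.
\]
Integrating in $w$ and taking the infimum over the homotopy class of $\gamma$, we obtain (3).
\end{proof}

\begin{lem}\label{lem.smooth}
For each $R>0$, the set $\{\nu_\sigma\mid\sigma\text{ smooth},\ \|\sigma\|\le R\}$ is relatively compact in $\curr$.
Moreover, for all $\mu\in\curr$,
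\begin{equation}\label{eq.smooth}
\sqext(\mu)=\sup\{\ell_\sigma(\mu)\mid\sigma\text{ smooth},\ \|\sigma\|=1\}.
\end{equation}
\end{lem}
\begin{proof}
Fix $\epsilon$. By Lemma \ref{lem.avg} (2) and (3), the numbers
\[
\ell_X(\nu_\sigma)=\ell_\sigma(L_X)\le e^{C\epsilon}(\max\sigma^\epsilon)\,\ell_X(L_X)
\]
are bounded, and Theorem \ref{thm.Bonahon} (3) gives the first claim.
Since $i$ is continuous, it follows that the right-hand side of \eqref{eq.smooth} is continuous in $\mu$.
It agrees with $\sqext$ on weighted multi-curves by Lemma \ref{lem.avg} (1) and (3), and therefore everywhere.
\end{proof}

\subsection{Sobolev metrics}
Let $h\in W^{1,2}(X)$ be non-negative.
The set $Z$ of points at which $h$ has no Lebesgue value has Hausdorff dimension zero \cite[Section 4.8]{EG}.
We say that $h$ is \emph{precise} if it equals its Lebesgue value outside $Z$ and vanishes on $Z$.
Every non-negative element of $W^{1,2}(X)$ has a unique precise representative.

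Lift a precise $h$ to the universal cover $\HH$.
Let $x,y\in\HH$ with $0<r:=d_X(x,y)\le1$, let $B$ be the ball of radius $2r$ about $x$, and let $h_B$ be the mean of $h$ on $B$.
Then
\begin{align}
\int_{[x,y]}h\,ds&\le r\bigl(h_B+C\|\nabla h\|_{L^2(B)}\bigr),\label{eq.trace}\\
h_B&\le C\|h\|_{W^{1,2}(X)}\sqrt{\log(2+1/r)}.\label{eq.mean}
\end{align}
The first estimate is the trace inequality for a segment in a disc, applied to $h-h_B$, combined with the Poincar\'e inequality and scaling.
The second follows by Jensen's inequality from Trudinger's inequality $\int_X\exp\bigl(h^2/(C\|h\|^2_{W^{1,2}})\bigr)dA\le C$.

The next proposition is what turns a generalized extremal metric into a genuine one.

\begin{prop}\label{prop.usc}
Let $\rho\in W^{1,2}(X)$ be a precise conformal metric.
If conformal metrics $\rho_n$ converge to $\rho$ in $L^2$ and $\mu_n\to\mu$ in $\curr$, then
\[
\limsup_{n\to\infty}\ell_{\rho_n}(\mu_n)\le\ell_\rho(\mu).
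\]
\end{prop}
\begin{proof}
\emph{Step 1: $\ell_{\rho^\epsilon}(\gamma)\to\ell_\rho(\gamma)$ as $\epsilon\to0$, for each closed curve $\gamma$.}
Let $d_\epsilon$ be the distance on $\HH$ defined by the lift of $\rho^\epsilon$, and let $d:=\limsup_{\epsilon\to0}d_\epsilon$.
The function $d$ is symmetric and satisfies the triangle inequality.
Since $\rho^\epsilon\to\rho$ in $W^{1,2}$, applying \eqref{eq.trace} to $\rho^\epsilon$ gives
\begin{equation}\label{eq.d}
d(x,y)\le r\bigl(\rho_B+C\|\nabla\rho\|_{L^2(B)}\bigr).
\end{equation}

Take any rectifiable representative of $\gamma$, and lift it to a unit speed path $\alpha:[0,T]\to\HH$.
Put $u:=d(\alpha(0),\cdot)$ and $F:=u\circ\alpha$.
Let $Z\subset\HH$ be the lift of the exceptional set of $\rho$.
By \eqref{eq.d} and \eqref{eq.mean}, the function $u$ is locally $\frac12$-H\"older.
As $Z$ has dimension zero, $u(Z)$ has Lebesgue measure zero.
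For $t$ in the set $I:=[0,T]\setminus\alpha^{-1}(Z)$, letting $r\to0$ in \eqref{eq.d} gives
\[
\limsup_{t'\to t}\frac{|F(t')-F(t)|}{|t'-t|}\le\rho(\alpha(t))<\infty.
\]

We now use a classical fact about real functions: if this upper limit is at most $a$ at every point of a set $I'$, then $|F(I')|\le a|I'|$, where $|\cdot|$ is outer measure.
(For $\delta>0$, the set $I'$ is an increasing union of sets on which $F$ is locally $(a+\delta)$-Lipschitz.)
Apply it to the sets $\{t\in I\mid (j-1)\delta\le\rho(\alpha(t))<j\delta\}$, sum over $j\geq1$, and let $\delta\to0$.
We get $|F(I)|\le\int_\alpha\rho\,ds$.
Since $F$ is continuous and $F(0)=0$,
\[
\limsup_{\epsilon\to0}\ell_{\rho^\epsilon}(\gamma)\le d(\alpha(0),\alpha(T))=F(T)\le|F(I)|+|u(Z)|\le\int_\alpha\rho\,ds.
\]
Hence $\limsup\ell_{\rho^\epsilon}(\gamma)\le\ell_\rho(\gamma)$.
Lemma \ref{lem.avg} (3) gives $\liminf\ell_{\rho^\epsilon}(\gamma)\ge\ell_\rho(\gamma)$.

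\emph{Step 2: $\ell_{\rho^\epsilon}(\mu)\to\ell_\rho(\mu)$.}
By Lemma \ref{lem.smooth}, every sequence $\epsilon\to0$ has a subsequence along which $\nu_{\rho^\epsilon}$ converges to a current $\nu$.
By Step 1, the continuous functions $i(\nu,\cdot)$ and $\ell_\rho$ agree on closed curves, and hence on $\curr$.
So $\ell_{\rho^\epsilon}(\mu)=i(\nu_{\rho^\epsilon},\mu)\to\ell_\rho(\mu)$ along the subsequence, which suffices.

\emph{Step 3.}
For fixed $\epsilon$, Lemma \ref{lem.avg} (2) and the bound $\rho^\epsilon\ge\epsilon$ show that $\rho_n^\epsilon/\rho^\epsilon\to1$ uniformly.
By Lemma \ref{lem.avg} (3),
\[
\limsup_{n\to\infty}\ell_{\rho_n}(\mu_n)\le e^{C\epsilon}\lim_{n\to\infty}\ell_{\rho_n^\epsilon}(\mu_n)=e^{C\epsilon}\ell_{\rho^\epsilon}(\mu).
\]
Let $\epsilon\to0$ and use Step 2.
\end{proof}

\section{Extremal metrics}\label{sec.extremal}
We obtain the extremal metric from a dual problem, in which one spreads the current over $X$ as evenly as possible.
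Duality between extremal length and measures on curves goes back to Beurling's criterion, and appears in various forms in \cite{Bavard,CJS,Badger,ADS,HZ}.
We need a version for currents which remembers tangent directions.

\subsection{Densities}
Let $\pr:T^1X\to X$ be the unit tangent bundle.
A \emph{curve system} is a finite sum $c=\sum a_j\gamma_j$, where $a_j>0$ and the $\gamma_j$ are smooth immersed oriented closed curves, parametrized by arc length.
It determines a current $[c]$, and a measure $\lambda_c$ on $T^1X$ given by
\[
\int\phi\,d\lambda_c:=\sum a_j\int\phi(\dot\gamma_j(t))\,dt.
\]

\begin{defi}
A finite measure $\lambda$ on $T^1X$ \emph{represents} $\mu\in\curr$ if there are curve systems $c_n$ with $[c_n]\to\mu$ and $\lambda_{c_n}\to\lambda$ in the weak$^*$ topology.
If in addition $\pr_*\lambda=m\,dA$ with $m\in L^2(X)$, we call $m$ a \emph{density} of $\mu$.
\end{defi}

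The set $\mathcal R(\mu)$ of measures representing $\mu$ is convex.
By a diagonal argument, it is closed under weak$^*$ limits of sequences.
For every smooth metric $\sigma$,
\begin{equation}\label{eq.min}
\ell_\sigma(\mu)=\min_{\lambda\in\mathcal R(\mu)}\int_X\sigma\,d(\pr_*\lambda).
\end{equation}
Indeed, we have $\ell_\sigma([c])\le\int\sigma\,d(\pr_*\lambda_c)$ for every $c$, and this passes to limits.
For equality, approximate $\mu$ by systems $c_n$ of shortest $\sigma$-geodesics.
The mass of $\lambda_{c_n}$ is at most $\ell_\sigma([c_n])/\min\sigma$, so a subsequence converges, and its limit realizes $\ell_\sigma(\mu)$.

\begin{prop}\label{prop.duality}
Let $\mu\in\curr$.
Every density $m$ of $\mu$ and every conformal metric $\rho$ satisfy
\begin{equation}\label{eq.weak}
\ell_\rho(\mu)\le\int_X\rho\,m\,dA.
\end{equation}
Moreover, $\mu$ has a unique density $m_\mu$ of least norm, and $\|m_\mu\|=\sqext(\mu)$.
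\end{prop}
\begin{proof}
By Lemma \ref{lem.avg} (3) and \eqref{eq.min}, we have $\ell_\rho(\mu)\le e^{C\epsilon}\int\rho^\epsilon m\,dA$.
Letting $\epsilon\to0$ gives \eqref{eq.weak}.
Put $E:=\sqext(\mu)$.
By \eqref{eq.weak} and \eqref{eq.smooth}, every density satisfies $\|m\|\ge E$.

Consider two convex subsets of the space $C^0(X)^*$ of signed measures:
\[
\mathcal K:=\{\kappa\mid\kappa\ge\pr_*\lambda\text{ for some }\lambda\in\mathcal R(\mu)\},\qquad
\mathcal B:=\{h\,dA\mid\|h\|\le E\}.
\]
The set $\mathcal B$ is weak$^*$ compact.
If $\kappa_n\in\mathcal K$ are bounded and converge to $\kappa$, then the corresponding $\lambda_n$ have bounded mass and subconverge in $\mathcal R(\mu)$, so $\kappa\in\mathcal K$.
Balls in $C^0(X)^*$ are weak$^*$ metrizable, so $\mathcal K$ is weak$^*$ closed by the Krein--\v Smulian theorem.

Suppose that $\mathcal K\cap\mathcal B=\emptyset$.
By the Hahn--Banach theorem, there is $\sigma\in C^0(X)$ with
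\[
\inf_{\kappa\in\mathcal K}\int\sigma\,d\kappa>E\|\sigma\|.
\]
Since $\mathcal K$ is stable under adding positive measures, we have $\sigma\ge0$.
The inequality persists when $\sigma$ is replaced by a uniformly close smooth function $\sigma'>\sigma$.
Then \eqref{eq.min} gives $\ell_{\sigma'}(\mu)>E\|\sigma'\|$, contrary to \eqref{eq.smooth}.

Hence $\pr_*\lambda\le h\,dA$ for some $\lambda\in\mathcal R(\mu)$ and some $h$ with $\|h\|\le E$.
This $\lambda$ yields a density of norm at most $E$.
Uniqueness holds because the densities of $\mu$ form a convex subset of a Hilbert space.
\end{proof}

\subsection{Regularity}
Moving the curves by a flow does not change the current.
We show that it changes $\|m_\mu\|^2$ only to second order, and convexity then bounds the difference quotients of $m_\mu$.
This is in the spirit of the method of regularity via duality \cite{San}.

\begin{thm}\label{thm.Sobolev}
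For every $\mu\in\curr$, we have $m_\mu\in W^{1,2}(X)$ and $\|\nabla m_\mu\|\le C\|m_\mu\|$.
\end{thm}
\begin{proof}
Write $m=m_\mu$, and choose $\lambda\in\mathcal R(\mu)$ with $\pr_*\lambda=m\,dA$.
Disintegrate it as $\lambda=\int_X\theta_x\,m(x)\,dA(x)$, where $\theta_x$ is a probability measure on $T^1_xX$.
Let $\xi$ be one of $\xi_1,\dots,\xi_N$, let $\varphi_t$ ($|t|\le1$) be its flow, and let $J_t$ be the Jacobian of $\varphi_t$.
Define $\lambda_t$ by
\[
\int\phi\,d\lambda_t:=\int\phi\Bigl(\frac{d\varphi_t(v)}{|d\varphi_t(v)|}\Bigr)|d\varphi_t(v)|\,d\lambda(v).
\]
This operation on measures is weak$^*$ continuous and sends $\lambda_c$ to $\lambda_{\varphi_t(c)}$.
Since $[\varphi_t(c)]=[c]$, we have $\lambda_t\in\mathcal R(\mu)$.
By a change of variables, $\pr_*\lambda_t=m_t\,dA$, where
\begin{equation}\label{eq.mt}
m_t\circ\varphi_t=\frac{b_t}{J_t}\,m,\qquad b_t(x):=\int|d\varphi_t(v)|\,d\theta_x(v).
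\end{equation}
So $m_t$ is a density of $\mu$, and
\[
\Phi(t):=\|m_t\|^2=\int_X\frac{b_t^2}{J_t}\,m^2\,dA.
\]

The function $(t,v)\mapsto|d\varphi_t(v)|$ is smooth on $[-1,1]\times T^1X$.
Hence the $t$-derivatives of $b_t(x)$ of each order are bounded independently of $x$ and of the measures $\theta_x$.
It follows that $\Phi$ is $C^2$ with $|\Phi''|\le C\|m\|^2$.
As $\Phi$ is minimal at $t=0$, we get
\[
\Phi(t)-\Phi(0)\le Ct^2\|m\|^2.
\]
The function $(m+m_t)/2$ is also a density of $\mu$, so $\|m+m_t\|\ge2\|m\|$.
By the parallelogram law,
\[
\|m_t-m\|^2=2\|m_t\|^2+2\|m\|^2-\|m_t+m\|^2\le2\bigl(\Phi(t)-\Phi(0)\bigr)\le Ct^2\|m\|^2.
\]
Since $|b_t/J_t-1|\le C|t|$, equation \eqref{eq.mt} now gives
\[
\|m\circ\varphi_t-m\|\le\|(m-m_t)\circ\varphi_t\|+\|(b_t/J_t-1)\,m\|\le C|t|\,\|m\|.
\]
Thus the distributional derivative $\xi m$ lies in $L^2$ and has norm at most $C\|m\|$.
The fields $\xi_j$ span every tangent space, and the theorem follows.
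\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}
Since $\mu\ne0$, we have $\ell_X(\mu)>0$, and hence $\|m_\mu\|=\sqext(\mu)>0$.
Define $\rho_\mu$ to be the precise representative of $m_\mu/\|m_\mu\|$.
Theorem \ref{thm.Sobolev} gives (3).
If $\|\rho\|=1$, then by \eqref{eq.weak},
\[
\ell_\rho(\mu)\le\sqext(\mu)\int_X\rho\,\rho_\mu\,dA=\Bigl(1-\tfrac12\|\rho-\rho_\mu\|^2\Bigr)\sqext(\mu).
\]
This is (2).

By \eqref{eq.smooth}, there are smooth metrics $\sigma_n$ of area $1$ with $\ell_{\sigma_n}(\mu)\to\sqext(\mu)$.
By (2), they converge to $\rho_\mu$ in $L^2$.
Proposition \ref{prop.usc} gives $\ell_{\rho_\mu}(\mu)\ge\sqext(\mu)$, and the reverse inequality is part of (2).
This proves (1).

Finally, let $\mu_n\to\mu\ne0$.
By (3) and the Rellich--Kondrachov theorem, every subsequence of $\rho_{\mu_n}$ has a further subsequence converging in all $L^p$, $p<\infty$, to some precise $\rho\in W^{1,2}(X)$ of area $1$.
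By (1) and Proposition \ref{prop.usc},
\[
\ell_\rho(\mu)\ge\lim_{n\to\infty}\sqext(\mu_n)=\sqext(\mu).
\]
Then $\rho=\rho_\mu$ by (2), which proves (4). \qed

\section{Lower bound}\label{sec.lower}
\subsection{Counting crossings}
The constant in \eqref{eq.lower} comes from the following inequality, which is the isoperimetric inequality for centrally symmetric convex polygons.

\begin{lem}\label{lem.iso}
Any vectors $V_1,\dots,V_n$ in the Euclidean plane satisfy
\[
\sum_{j,k}|V_j\wedge V_k|\le\frac2\pi\Bigl(\sum_j|V_j|\Bigr)^2.
\]
\end{lem}
\begin{proof}
Write $V_j=r_je^{\sqrt{-1}\,\vartheta_j}$.
By the Fourier expansion $|\sin\vartheta|=\frac2\pi-\frac4\pi\sum_{l\ge1}\frac{\cos2l\vartheta}{4l^2-1}$, the left-hand side equals
\[
\frac2\pi\Bigl(\sum_jr_j\Bigr)^2-\frac4\pi\sum_{l\ge1}\frac{1}{4l^2-1}\Bigl|\sum_jr_je^{2l\sqrt{-1}\,\vartheta_j}\Bigr|^2.\qedhere
\]
\end{proof}

\begin{prop}\label{prop.cross}
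For a curve system $c$, put $m_c^\epsilon(y):=\int_Xk_\epsilon(x,y)\,d(\pr_*\lambda_c)(x)$. Then
\[
i([c],[c])\le\frac2\pi e^{C\epsilon}\|m_c^\epsilon\|^2.
\]
\end{prop}
\begin{proof}
Let $c=\sum a_j\gamma_j$.
By a \emph{lift} we mean a lift $\alpha:\R\to\HH$ of the periodic parametrization of some $\gamma_j$, up to shifting the parameter by the period.
We give it the weight $a_\alpha:=a_j$.
The lifts form a locally finite family.
Call an ordered pair $(\alpha,\beta)$ of lifts \emph{linked} if the geodesics with the same endpoints cross transversely.
The group $\pi_1(X)$ acts freely on linked pairs, and $i([c],[c])$ is the sum of $a_\alpha a_\beta$ over the orbits.

We use the same letter for the lift of $f_w$ to $\HH$ which is close to the identity.
For each lift $\alpha$, define a vector field $V_\alpha$ on $\HH$ by requiring
\begin{equation}\label{eq.V}
\int_{\HH}\eta(V_\alpha)\,dA=\int\Bigl(\int_{f_w\circ\alpha}\eta\Bigr)dP_\epsilon(w)
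\end{equation}
for all compactly supported $1$-forms $\eta$.
It is smooth, because $(t,w)\mapsto f_w(\alpha(t))$ is a submersion which is proper on $\R\times\operatorname{supp}P_\epsilon$.
All the curves $f_w\circ\alpha$, and hence the support of $V_\alpha$, lie in a closed neighborhood $U_\alpha$ of bounded radius of the geodesic with the same endpoints as $\alpha$.

Taking $\eta=dh$ with $h$ compactly supported shows that $V_\alpha$ is divergence free.
So $dA(V_\alpha,\cdot)=du_\alpha$ for a smooth function $u_\alpha$, which is constant on each of the two components of $\HH\setminus U_\alpha$.
The difference of these constants is the flux of $V_\alpha$ through a path crossing $U_\alpha$.
This flux is the mean of the algebraic intersection numbers of the path with the curves $f_w\circ\alpha$, so it equals $\pm1$.

Let $(\alpha,\beta)$ be linked.
Then $U_\alpha\cap U_\beta$ is compact, so \eqref{eq.V} applies to $\eta=du_\beta$ after a cutoff.
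The two ends of $f_w\circ\alpha$ lie in different components of $\HH\setminus U_\beta$.
Therefore
\[
\int_{\HH}|V_\alpha\wedge V_\beta|\,dA\ge\Bigl|\int_{\HH}du_\beta(V_\alpha)\,dA\Bigr|=1.
\]
Sum this over the orbits of linked pairs, and unfold the integrals to a fundamental domain $D$.
With Lemma \ref{lem.iso}, we obtain
\begin{equation}\label{eq.unfold}
i([c],[c])\le\int_D\sum_{\alpha,\beta}a_\alpha a_\beta|V_\alpha\wedge V_\beta|\,dA\le\frac2\pi\int_D\Bigl(\sum_\alpha a_\alpha|V_\alpha|\Bigr)^2dA.
\end{equation}

For a compactly supported continuous $h\ge0$ on $\HH$, taking the supremum of \eqref{eq.V} over $|\eta|\le h$ gives
\[
\int_{\HH}h|V_\alpha|\,dA\le e^{C\epsilon}\iint h(f_w(\alpha(t)))\,dt\,dP_\epsilon(w).
\]
Multiply by $a_\alpha$ and sum over $\alpha$.
By the definition of $k_\epsilon$, the right-hand side becomes $e^{C\epsilon}\int_{\HH}h\,m_c^\epsilon\,dA$, with $m_c^\epsilon$ lifted to $\HH$.
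Hence $\sum_\alpha a_\alpha|V_\alpha|\le e^{C\epsilon}m_c^\epsilon$, and \eqref{eq.unfold} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm.lower}}
Choose curve systems $c_n$ with $[c_n]\to\mu$ and $\pr_*\lambda_{c_n}\to m_\mu\,dA$.
Since $k_\epsilon$ is smooth, $m^\epsilon_{c_n}$ converges uniformly to $M_\epsilon^*m_\mu$, where $M_\epsilon^*$ is the adjoint of $M_\epsilon$ on $L^2$.
By Proposition \ref{prop.cross}, the continuity of $i$, and Lemma \ref{lem.avg} (1),
\[
i(\mu,\mu)\le\frac2\pi e^{C\epsilon}\|m_\mu\|^2=\frac2\pi e^{C\epsilon}\ext(\mu).
\]
Letting $\epsilon\to0$, we obtain \eqref{eq.lower}.

For the equality case, we adapt Katok's idea of comparing conformal metrics along equidistributed geodesics \cite{Katok}; compare \cite[Section 2]{Masai}.
Let $g$ be a negatively curved metric with line element $\sigma\,ds$.
We recall the following facts from \cite{Bon86,Otal} (see also \cite[Section 4]{CS}).
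Currents correspond homeomorphically to the finite measures on the unit tangent bundle of $g$ which are invariant under the geodesic flow and the flip.
A closed curve corresponds to $g$-arc length along its geodesic, averaged over the two orientations, so the total mass of a current is its $g$-length.
The current $L_g$ corresponds to a multiple of the Liouville measure, and
\[
i(L_g,\cdot)=\ell_\sigma,\qquad i(L_g,L_g)=\frac\pi2\area(g).
\]

The measure of $L_g$ therefore has mass $\frac\pi2\area(g)$, and its projection to $X$ is $\frac\pi2\sigma^2dA$.
Take weighted closed $g$-geodesics $c_n$ with $[c_n]\to L_g$.
Their $g$-arc length measures on $X$ converge to $\frac\pi2\sigma^2dA$, so $\pr_*\lambda_{c_n}\to\frac\pi2\sigma\,dA$.
Passing to a subsequence along which $\lambda_{c_n}$ converges, we see that $\frac\pi2\sigma$ is a density of $L_g$.
By Proposition \ref{prop.duality} and \eqref{eq.lower}, for every $Y\in\T$,
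\[
\ext(L_g)\le\frac{\pi^2}{4}\area(g)=\frac\pi2\,i(L_g,L_g)\le\mathrm{Ext}_Y(L_g).
\]
Taking $Y=X$ shows that the first inequality is an equality.
Hence $m_{L_g}=\frac\pi2\sigma$ and $\rho_{L_g}=\sigma/\|\sigma\|$. \qed

\begin{proof}[Proof of Corollary \ref{coro.curve}]
The inequality is \eqref{eq.lower} together with $i(\gamma,\gamma)=2k$.
By Theorem \ref{thm.Bonahon} (1), there are primitive curves $\gamma_n$ and weights $a_n$ with $a_n\gamma_n\to L_X$.
Then $\ext(\gamma_n)/i(\gamma_n,\gamma_n)$ tends to $\ext(L_X)/i(L_X,L_X)=\pi/2$.
\end{proof}

\appendix
\section{Applications to extremal metrics}
We prove the three parts of Theorem \ref{thm.app} in order.

\subsection{Distances}
For $r\le1$, apply \eqref{eq.trace} and \eqref{eq.mean} to $h=\rho_\mu$ and use Theorem \ref{thm.main} (3).
The hyperbolic segment from $x$ to $y$ then has $\rho_\mu$-length at most $Cr\sqrt{\log(2+1/r)}$.
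For $r>1$, divide this segment into pieces of length at most $1$.
The number of pieces is bounded in terms of $X$. \qed

\subsection{A discontinuous extremal metric}
The metric $\rho_\mu$ is unchanged by scaling $\mu$, and $\{\mu\mid\ell_X(\mu)=1\}$ is compact.
By Theorem \ref{thm.main} (4), the set $\mathcal E:=\{\rho_\mu\mid\mu\ne0\}$ is compact in $L^2$.
By Theorem \ref{thm.lower}, it contains every smooth negatively curved conformal metric of area $1$.

Let $G$ be a Green function of $X$ normalized so that
\[
\Delta G(\cdot,y)=\delta_y-\frac1{\area(X)},\qquad G\le0,\qquad G(x,y)=\frac1{2\pi}\log d_X(x,y)+O(1).
\]
Choose a dense sequence $y_1,y_2,\dots$ in $X$, and put $u:=\sum_j2^{-j}G(\cdot,y_j)\in L^1(X)$.
Then $u\le0$ and $\Delta u\ge-1/\area(X)>-1$.
The heat regularizations $u_t:=e^{t\Delta}u$ satisfy the same inequalities.
Hence the smooth metric $e^{u_t}$ has curvature $-e^{-2u_t}(1+\Delta u_t)<0$.
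As $t\to0$, we have $u_t\to u$ in $L^1$, and so $e^{u_t}\to e^u$ in $L^2$.
It follows that $e^u/\|e^u\|\in\mathcal E$.

The function $e^u$ is positive almost everywhere, and $e^u\le Cd_X(\cdot,y_j)^{2^{-j}/(2\pi)}$ for each $j$.
A continuous function equal to $e^u$ almost everywhere on $U$ would vanish at every $y_j\in U$, and hence on all of $U$.
This is impossible.
The last assertion of (2) follows from Morrey's embedding theorem. \qed

\subsection{Minimal area metrics}
Let $\mathcal H$ be the closed convex hull of $\mathcal G$ in $\curr$.
On $\mathcal H$, the function $\ell_X$ is at least the systole of $X$, so $0\notin\mathcal H$.
Since $\ell_X^2\le\area(X)\,\ext$, Theorem \ref{thm.Bonahon} (3) shows that $\sqext$ attains its minimum $E>0$ on $\mathcal H$, say at $\mu$.

Let $\gamma\in\mathcal G$, and put $\mu_t:=(1-t)\mu+t\gamma\in\mathcal H$ for $0<t<1$.
By Theorem \ref{thm.main} (1) and (2),
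\[
E\le\sqext(\mu_t)=(1-t)\,\ell_{\rho_{\mu_t}}(\mu)+t\,\ell_{\rho_{\mu_t}}(\gamma)\le(1-t)E+t\,\ell_{\rho_{\mu_t}}(\gamma).
\]
Thus $\ell_{\rho_{\mu_t}}(\gamma)\ge E$.
Letting $t\to0$, Theorem \ref{thm.main} (4) and Proposition \ref{prop.usc} give $\ell_{\rho_\mu}(\gamma)\ge E$.

On the other hand, let $\rho$ be any conformal metric of area $1$.
Since $\ell_\rho$ is linear and continuous, \eqref{eq.stable} gives
\[
\inf_{\gamma\in\mathcal G}\ell_\rho(\gamma)\le\ell_\rho(\mu)\le\Bigl(1-\tfrac12\|\rho-\rho_\mu\|^2\Bigr)E.
\]
Hence $\rho_\mu$ is a maximizer, and every maximizer agrees with it almost everywhere. \qed

\end{document}
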